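# A short proof of the Dolgopyat–Wright theorem on metastable interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturb a piecewise expanding interval map with several invariant intervals so that holes of size $\varepsilon$ open between them. Dolgopyat and Wright proved that $\varepsilon$ times the diffusion coefficient of a BV observable converges to the diffusion coefficient of a finite Markov chain. We prove this by passing to the limit in the Poisson equation. The key observation is that the variation of an almost invariant density cannot concentrate at a hole. The same observation gives their theorem on the jump process. The proof uses no spectral perturbation theory, no growth lemma and no mixing hypothesis.

## 1. Introduction

**Previous work.** González-Tokman, Hunt and Wright [GHW] found the limit of the invariant density of a metastable map. Dolgopyat and Wright [DW] found the limits of the jump process and of the diffusion coefficient. Their proof has four stages:

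1. They analyse the open systems, using the Keller–Liverani stability theorem [KL1], the escape rate formula [KL2] and the description of the jumps of densities in [GHW].
2. They combine this with a growth lemma to prove tightness and convergence of the jump process.
3. They deduce decay of correlations at a rate of order $\varepsilon$.
4. They evaluate the correlations at times $t/\varepsilon$ and sum them.

Later work has extended the setting. González-Tokman and Peters [GP] treat quenched random maps along the same lines. Bálint and Komálovics [BK] treat a metastable state that shrinks to a point, using an adapted norm and a new growth lemma. Marcondes and Vaienti [MV] obtain the jump process for maps with noise by combining [KL1, KL2] with the resolvent method of [LMS]. I know of no earlier proof of the diffusion theorem that avoids the route of [DW].

**What is new.** We replace the four stages by one elementary compactness lemma (Lemma 2) and a balance of mass. The diffusion theorem follows directly, without the jump process or any estimate on decay of correlations. The limit of the invariant density is proved on the way, and the jump theorem is a separate consequence of the same lemma. Both theorems hold without the assumption in [DW] that the unperturbed components are mixing.

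**What is borrowed.** Compactness and balance of mass were used for the invariant density in [GHW]. There, control near the holes comes from splitting the density into a Lipschitz part and a sum of jumps. We use instead a weak limit of variation measures, in the spirit of P.-L. Lions's concentration-compactness method. Computing a variance from a Poisson equation goes back to Gordin [G]. Poisson and resolvent equations are established tools for metastable Markov processes [S, LMS]. Lemma 1 is the standard Lasota–Yorke inequality [LY, BY]. It is quoted in [DW], and we prove it for completeness.

## 2. Setting and results

Let $I=[0,1]$. For small $\varepsilon\ge0$, the map $T_\varepsilon:I\to I$ has critical set $\mathcal C_\varepsilon=\{0=c_{0,\varepsilon}<\dots<c_{d,\varepsilon}=1\}$. Inside $Z_{i,\varepsilon}=[c_{i-1,\varepsilon},c_{i,\varepsilon}]$ it agrees with a $C^2$ function $T_{i,\varepsilon}$ defined on a fixed neighbourhood of $Z_{i,0}$. At a critical point it takes both one-sided limits as values. We assume that $\inf|T_0'|>1$, and that $c_{i,\varepsilon}\to c_{i,0}$ and $T_{i,\varepsilon}\to T_{i,0}$ in $C^2$ as $\varepsilon\to0$.

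A set $\mathcal B=\{b_1<\dots<b_{m-1}\}\subset(0,1)$ cuts $I$ into closed intervals $I_1,\dots,I_m$ with $T_0(I_j\setminus\mathcal B)\subset I_j$. The *holes* and *infinitesimal holes* are
$$H_{ij,\varepsilon}=(I_i\setminus\mathcal B)\cap T_\varepsilon^{-1}I_j\quad(i\ne j,\ \varepsilon>0),\qquad H_\varepsilon=\bigcup_{i\neq j}H_{ij,\varepsilon},\qquad H_0=T_0^{-1}\mathcal B\setminus\mathcal B .$$
The hypotheses are those of [DW], with mixing removed from (I).

- **(I)** $T_0|_{I_j}$ has a unique absolutely continuous invariant probability measure (ACIM) $\mu_j=\phi_j\,dx$.
- **(II)** $H_0\cap T_0^k\mathcal C_0=\emptyset$ for all $k\ge1$.
- **(III)** $\phi_j$ is positive at each point of $H_0\cap I_j$. (It is continuous there by (II); see the remark after Lemma 2.)
- **(IV)** Either (a) $\inf|T_0'|>2$, or (b) no critical point of $T_0$ in $(0,1)$ is periodic.
- **(V)** No holes are created near the boundary points: some neighbourhood of $\mathcal B$ misses $H_\varepsilon$ for all small $\varepsilon$.
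- **(VI)** $\mu_i(H_{ij,\varepsilon})=\varepsilon\beta_{ij}+o(\varepsilon)$, and the continuous time Markov chain with rates $\beta_{ij}$ is irreducible.

*Remark on (V).* In [DW], each $b\in\mathcal B$ is required to be either a noncritical point fixed by every $T_\varepsilon$, or a critical point of every $T_\varepsilon$ with $T_0(b-)<b<T_0(b+)$. This implies (V) unless $T_0(b\pm)$ is another boundary point. In that case too, [DW] excludes a hole at $b$, both in the heading of the condition and by stating that the holes converge to $H_0$. The exclusion is needed: a hole just to the right of $b_1$ could contain $T_\varepsilon H_{12,\varepsilon}$, and orbits leaving $I_1$ would then spend only one step in $I_2$.

Put $\beta_i=\sum_{j\ne i}\beta_{ij}$. Let $G$ be the generator of the chain, so $G_{ij}=\beta_{ij}$ for $i\ne j$ and $G_{ii}=-\beta_i$. Let $p$ be its stationary distribution. For an observable $A$ of bounded variation, set $\mathbf A_j=\mu_j(A)$ and $\bar{\mathbf A}_j=\mathbf A_j-\sum_kp_k\mathbf A_k$. With $\mu_\varepsilon$ the ACIM of $T_\varepsilon$, the diffusion coefficients of the map and of the chain are
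$$D_\varepsilon(A)=\lim_{N\to\infty}\frac1N\operatorname{Var}_{\mu_\varepsilon}\Big(\sum_{n<N}A\circ T_\varepsilon^n\Big),\qquad 
\mathbf D(\mathbf A)=2\int_0^\infty\sum_{j,k}p_j\bar{\mathbf A}_j\,(e^{tG})_{jk}\,\bar{\mathbf A}_k\,dt .$$

These are the variances in the respective central limit theorems. For the map, this is the classical central limit theorem for a BV observable of a single piecewise $C^2$ expanding map with an ergodic ACIM [HK, L]. (In the periodic case one applies it to a power of the map.) We use it only to interpret $D_\varepsilon$. The factor $2$ in $\mathbf D$, present in [GP], is missing from the formula in the remark after [DW, Theorem 2].

**Theorem A** (the main theorem, [DW, Theorem 2]). *Assume (I)–(VI). For small $\varepsilon>0$, the map $T_\varepsilon$ has a unique ACIM $\mu_\varepsilon=\phi_\varepsilon\,dx$. As $\varepsilon\to0$, we have $\phi_\varepsilon\to\sum_jp_j\phi_j$ in $L^1$, and for every $A$ of bounded variation*
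$$\varepsilon D_\varepsilon(A)\longrightarrow\mathbf D(\mathbf A).$$

Let $t_0=0$, and let $t_1<t_2<\cdots$ be the times at which the orbit $T_\varepsilon^nx$ changes interval. Put $\tau_k=t_k-t_{k-1}$, and let $z_k$ be the index of the interval entered at time $t_k$. Let $\tau_k^M,z_k^M$ be the corresponding variables for the chain, and let $\mathbb P^j$ be its law when started at $j$.

**Theorem B** ([DW, Theorem 1]). *Assume (I)–(VI). Fix states $j,r_1,\dots,r_\ell$ and $S>0$. Uniformly over intervals $\Delta_1,\dots,\Delta_\ell\subset[0,S]$,*
$$\mu_j\big(\varepsilon\tau_k\in\Delta_k,\ z_k=r_k\text{ for }k\le\ell\big)\longrightarrow
\mathbb P^j\big(\tau^M_k\in\Delta_k,\ z^M_k=r_k\text{ for }k\le\ell\big).$$

**The holes.** Let $V=T_0\mathcal C_0$ be the finite set of critical values. As $\varepsilon\to0$,
$$H_\varepsilon\text{ accumulates only on }H_0,\qquad T_\varepsilon H_\varepsilon\text{ accumulates only on }V,\qquad \operatorname{Leb}(H_\varepsilon)=O(\varepsilon).\tag{1}$$
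Indeed, a limit $x$ of points of $H_{ij,\varepsilon}$ lies in $I_i\setminus\mathcal B$ by (V), and one value of $T_0x$ lies in $I_i\cap I_j\subset\mathcal B$. So $x\in H_0$. Next, $H_0\subset\mathcal C_0$, because $T_0$ preserves each $I_i$ and is open at noncritical points. This gives the second claim. The third follows from the first, (III) and (VI).

## 3. The Lasota–Yorke inequality

Functions on $I$ are extended by zero to $\mathbb R$ and identified if they agree almost everywhere. For $f\in BV$, let $|df|$ be its variation measure. Write $\operatorname{var}_Uf=|df|(U)$, and use the norm $\|f\|=|df|(\mathbb R)$. For every interval $J$,
$$|f|_1\le|f|_\infty\le\tfrac12\|f\|,\qquad\|fg\|\le\|f\|\,\|g\|,\qquad\|1_Jf\|\le\|f\| .$$
Bounded subsets of $BV$ are relatively compact in $L^1$ (Helly's theorem), and variation on an open set is lower semicontinuous under $L^1$ convergence.

Let $F$ be $C^2$ on an open interval $U$, with $|F'|\ge\Lambda\ge1$ and $|F''|\le\kappa$. The push-forward $F_*f=(f/|F'|)\circ F^{-1}$ satisfies
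$$\operatorname{var}_{FU}(F_*f)\le\Lambda^{-1}\operatorname{var}_Uf+\kappa\int_U|f|,\qquad
\|F_*(1_Uf)\|\le\Lambda^{-1}\|f\|+\kappa\int_U|f| .\tag{2}$$
The first inequality is the product rule. For the second, add the two endpoint jumps and use $\|1_Uf\|\le\|f\|$.

The transfer operator $L_\varepsilon$ is the sum of the push-forwards by the branches of $T_\varepsilon$. It satisfies $\int\psi\,L_\varepsilon f=\int(\psi\circ T_\varepsilon)f$. Fix $\lambda$ with $1<\lambda<\inf|T_0'|$, taking $\lambda>2$ in case (IVa). From now on $\varepsilon$ is small, so that $|T_\varepsilon'|\ge\lambda$, and $C$ denotes constants independent of $\varepsilon$.

**Lemma 1.** *There are $C$ and $\theta<1$ such that, for every interval $J\subset I$, the operator $K=1_JL_\varepsilon$ satisfies*
$$\|K^nf\|\le C\theta^n\|f\|+C|f|_1\qquad(n\ge0,\ f\in BV).$$

*Proof.* For a word $\omega=(i_1,\dots,i_N)$, let $Z_{\omega,\varepsilon}$ be the set of $x_0$ for which $x_{k-1}\in Z_{i_k,\varepsilon}$ for $k=1,\dots,N$, where $x_k=T_{i_k,\varepsilon}x_{k-1}$. These closed intervals, some empty or degenerate, cover $I$ and have disjoint interiors.

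Let $M$ be the largest number of the $Z_{\omega,0}$ that share a point. Along an orbit, the next letter is ambiguous only at a critical point in $(0,1)$, where there are two choices. Thus $M\le2^N$. In case (IVb) no orbit visits such a point twice, so $M\le2^{d-1}$. In either case we can fix $N$ with $M\lambda^{-N}<1$.

As $\varepsilon\to0$, the set $Z_{\omega,\varepsilon}$ accumulates only on $Z_{\omega,0}$. Hence each point has a neighbourhood that meets at most $M$ of the $Z_{\omega,\varepsilon}$ for small $\varepsilon$. Take a finite smooth partition of unity $(\chi_a)$ on $I$ subordinate to these neighbourhoods. Let $Y_\omega\subset Z_{\omega,\varepsilon}$ be the subinterval on which $x_1,\dots,x_N\in J$. Then $K^Nf=\sum_{a,\omega}L_\varepsilon^N(1_{Y_\omega}\chi_af)$. By (2) and the product rule,
$$\|K^Nf\|\le M\lambda^{-N}\sum_a\|\chi_af\|+C|f|_1\le M\lambda^{-N}\|f\|+C|f|_1 .$$
Now iterate, using $|Kf|_1\le|f|_1$ and the bound $\|Kf\|\le C\|f\|$ from (2). ∎

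Theorem A needs only the case $J=I$. It shows that the powers of $L_\varepsilon$ are uniformly bounded on $BV$. Writing $u=L_\varepsilon^nu+\sum_{k<n}L_\varepsilon^k(1-L_\varepsilon)u$ with $C\theta^n\le\frac12$, we also get
$$\|u\|\le C|u|_1+C\|(1-L_\varepsilon)u\|\qquad(u\in BV).\tag{3}$$
As usual, any $L^1$ limit point of the averages of $L_\varepsilon^n1$ is an invariant density. Every invariant density $\phi$ is in $BV$: approximate it in $L^1$ by $f\in BV$, and use $|L_\varepsilon^nf-\phi|_1\le|f-\phi|_1$ and $\limsup_n\|L_\varepsilon^nf\|\le C|f|_1$.

## 4. The key lemma

Call a family $(g_\varepsilon)$ *negligible* if it is bounded in $BV$ and $\|1_Ug_\varepsilon\|\to0$ for every interval $U$ whose closure misses $V$. A negligible family tends to $0$ in $L^1$, by bounded convergence.

**Lemma 2.** *Let $\varepsilon\to0$ along a sequence. Suppose that $\|u_\varepsilon\|$ is bounded and $(1-L_\varepsilon)u_\varepsilon$ is negligible. Then there is $\alpha\in\mathbb R^m$ such that, along a subsequence,*
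$$u_\varepsilon\to\sum_j\alpha_j\phi_j\ \text{ in }L^1,\qquad\frac1\varepsilon\int_{H_{ij,\varepsilon}}u_\varepsilon\to\alpha_i\beta_{ij}\quad(i\ne j).$$

*Proof.* Pass to a subsequence along which $u_\varepsilon\to u$ in $L^1$ and the measures $|du_\varepsilon|$ converge weakly to a finite measure $\nu$ on $I$.

*Step 1: the limit is invariant.* For continuous $\psi$ we have $\int(\psi-\psi\circ T_\varepsilon)u_\varepsilon\to0$. Since $T_\varepsilon\to T_0$ almost everywhere, $L_0u=u$. Then $|u|\le L_0|u|$, and the two sides have equal integrals, so $|u|$ is invariant too. Hence so are the functions $1_{I_j}u^\pm$, and (I) gives $u=\sum_j\alpha_j\phi_j$.

*Step 2: $\nu$ has no atom in $H_0$.* Let $x\notin V$, and let $U=(x-\delta,x+\delta)$ have closure disjoint from $V$. The endpoints of each branch image $T_{i,\varepsilon}Z_{i,\varepsilon}$ converge to points of $V$. So for small $\varepsilon$ this image contains $U$ if $x\in T_{i,0}Z_{i,0}$, and misses $U$ otherwise.

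The branches that cover $U$ correspond bijectively to the points $y\in T_0^{-1}x$, none of which is critical. Since $\lambda>1$, the preimage of $U$ under the branch at $y$ lies in $[y-\delta,y+\delta]$ for small $\varepsilon$. By (2),
$$\operatorname{var}_Uu_\varepsilon\le\operatorname{var}_UL_\varepsilon u_\varepsilon+o(1)\le\lambda^{-1}\sum_{y\in T_0^{-1}x}|du_\varepsilon|\big([y-\delta,y+\delta]\big)+C\delta+o(1).$$
The set on the left is open and those on the right are closed, so the inequality passes to the weak limit $\nu$. Letting $\delta\to0$ then gives
$$\nu(\{x\})\le\lambda^{-1}\nu(T_0^{-1}x)\qquad(x\notin V).$$
Let $h\in H_0$. By (II), none of the finite sets $T_0^{-n}h$, $n\ge0$, meets $V$. Distinct points outside $V$ have disjoint preimages, so we may iterate:
$$\nu(\{h\})\le\lambda^{-n}\nu(T_0^{-n}h)\le\lambda^{-n}\nu(I)\qquad\text{for all }n.$$
Thus $\nu(\{h\})=0$.

*Step 3: convergence is uniform on the holes.* For $h\in H_0$ and $U=(h-\delta,h+\delta)$,
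$$|u_\varepsilon-u|_{L^\infty(U)}\le\frac{|u_\varepsilon-u|_1}{2\delta}+\operatorname{var}_Uu_\varepsilon+\operatorname{var}_Uu .$$
By lower semicontinuity of variation, the upper limit of the right side is at most $2\nu(\overline U)$. This tends to $0$ with $\delta$, by Step 2. So (1) gives $|u_\varepsilon-u|_{L^\infty(H_\varepsilon)}\to0$, and then
$$\int_{H_{ij,\varepsilon}}u_\varepsilon=\alpha_i\,\mu_i(H_{ij,\varepsilon})+o(\varepsilon)=\varepsilon\alpha_i\beta_{ij}+o(\varepsilon).\qquad∎$$

*Remark.* Step 2 does not use (III). Applied with $T_\varepsilon\equiv T_0$ and $u_\varepsilon\equiv\phi_j$, it shows that $\phi_j$ is continuous at the points of $H_0$.

## 5. Proof of Theorem A

**Lemma 3.** *Let $\varepsilon\to0$ along a sequence, and let $u_\varepsilon,f_\varepsilon\in BV$ satisfy $(1-L_\varepsilon)u_\varepsilon=\varepsilon f_\varepsilon$. Suppose that $|u_\varepsilon|_1$ and $\|f_\varepsilon\|$ are bounded, and that $\int_{I_j}f_\varepsilon\to\gamma_j$ for each $j$. Then along a subsequence $u_\varepsilon\to\sum_j\alpha_j\phi_j$ in $L^1$, where the row vector $\alpha$ solves $-\alpha G=\gamma$.*

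*Proof.* By (3), $\|u_\varepsilon\|$ is bounded, so Lemma 2 applies. Integrating the equation over $I_j$ gives
$$\int_{I_j}f_\varepsilon=\frac1\varepsilon\sum_{k\ne j}\Big(\int_{H_{jk,\varepsilon}}u_\varepsilon-\int_{H_{kj,\varepsilon}}u_\varepsilon\Big)\longrightarrow\sum_{k\ne j}(\alpha_j\beta_{jk}-\alpha_k\beta_{kj})=-(\alpha G)_j .\qquad∎$$

By irreducibility, the solutions of $\alpha G=0$ are the multiples of $p$. So $\alpha$ is determined by $\gamma$ and $\sum_j\alpha_j=\lim\int u_\varepsilon$. In particular, if $\int u_\varepsilon$ is constant, the whole family converges. We apply Lemma 3 three times.

**Step 1: the Poisson equation is solvable.** Let $BV_0=\{u\in BV:\int u=0\}$. We claim that for small $\varepsilon>0$,
$$\|u\|\le C\varepsilon^{-1}\|(1-L_\varepsilon)u\|\qquad(u\in BV_0).\tag{4}$$
By (3), it suffices to prove this with $|u|_1$ on the left. If that failed, there would be a sequence $\varepsilon\to0$ and $u_\varepsilon\in BV_0$ with $|u_\varepsilon|_1=1$ and $\varepsilon^{-1}\|(1-L_\varepsilon)u_\varepsilon\|\to0$. Lemma 3 then gives $\alpha G=0$ and $\sum_j\alpha_j=0$. So $u_\varepsilon\to0$ in $L^1$, a contradiction.

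Fix $\varepsilon$. For $0<q<1$, the operator $1-qL_\varepsilon$ is invertible on $BV_0$, because $L_\varepsilon$ has bounded powers. By (4), the inverses stay bounded as $q\uparrow1$. Hence $1-L_\varepsilon$ is invertible on $BV_0$, and its inverse has norm at most $C/\varepsilon$.

**Step 2: the invariant density.** The difference of two invariant densities lies in $BV_0$, so by (4) the ACIM is unique. Lemma 3 with $u_\varepsilon=\phi_\varepsilon$ and $f_\varepsilon=0$ gives $\phi_\varepsilon\to\sum_jp_j\phi_j$ in $L^1$. By (3), $\|\phi_\varepsilon\|$ is bounded.

**Step 3: the variance.** Put
$$\bar A=A-\mu_\varepsilon(A),\qquad f_\varepsilon=\bar A\phi_\varepsilon\in BV_0,\qquad w_\varepsilon=(1-L_\varepsilon)^{-1}f_\varepsilon\in BV_0 .$$
The correlation at time $n$ is $\int\bar A\,L_\varepsilon^nf_\varepsilon$, and $\sum_{n<k}L_\varepsilon^nf_\varepsilon=w_\varepsilon-L_\varepsilon^kw_\varepsilon$. Expanding the square therefore gives
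$$\operatorname{Var}_{\mu_\varepsilon}\Big(\sum_{n<N}A\circ T_\varepsilon^n\Big)=2\sum_{k=1}^N\int\bar A\,(w_\varepsilon-L_\varepsilon^kw_\varepsilon)-N\int\bar Af_\varepsilon .$$
For fixed $\varepsilon$, the sum $\sum_{k=1}^NL_\varepsilon^kw_\varepsilon=(L_\varepsilon-L_\varepsilon^{N+1})(1-L_\varepsilon)^{-1}w_\varepsilon$ is bounded in $N$. Since $\int w_\varepsilon=0$, we obtain
$$D_\varepsilon(A)=2\int Aw_\varepsilon-\int\bar A^2\phi_\varepsilon .\tag{5}$$

By Step 2, $\|f_\varepsilon\|$ is bounded and $\int_{I_j}f_\varepsilon\to\gamma_j:=p_j\bar{\mathbf A}_j$. By Step 1, $u_\varepsilon=\varepsilon w_\varepsilon$ is bounded in $BV$. Lemma 3 gives $\varepsilon w_\varepsilon\to\sum_j\alpha_j\phi_j$ in $L^1$, where $-\alpha G=\gamma$ and $\sum_j\alpha_j=0$. Since $\sum_j\gamma_j=0$, the unique solution is $\alpha=\int_0^\infty\gamma e^{tG}dt$. The last term of (5) is bounded, so
$$\varepsilon D_\varepsilon(A)\longrightarrow2\sum_k\alpha_k\mathbf A_k=2\sum_k\alpha_k\bar{\mathbf A}_k=\mathbf D(\mathbf A).\qquad∎$$

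## 6. Proof of Theorem B

Put $r_0=j$. We may assume $r_k\ne r_{k-1}$ for all $k$, since otherwise both sides vanish. Fix $s_1,\dots,s_\ell>0$, and let $E_k=\{t_k<\infty,\ z_1=r_1,\dots,z_k=r_k\}$. Push the measure
$$1_{E_k}\,e^{-\varepsilon(s_1\tau_1+\dots+s_k\tau_k)}\,\mu_j$$
forward by $x\mapsto T_\varepsilon^{t_k(x)}x$, and call the resulting density $g_k$. (We suppress its dependence on $\varepsilon$.) Thus $g_0=\phi_j$, and $g_k\ge0$ is supported in $I_{r_k}$ with $\int g_k\le1$. We show by induction that
$$\varepsilon g_k\text{ is negligible},\qquad\int g_k\longrightarrow\prod_{n=1}^k\frac{\beta_{r_{n-1}r_n}}{s_n+\beta_{r_{n-1}}}.\tag{6}$$

This is clear for $k=0$. For the inductive step, put $i=r_{k-1}$, $q=e^{-\varepsilon s_k}$, $K=1_{I_i}L_\varepsilon$ and
$$u_\varepsilon=\varepsilon\sum_{n\ge0}q^nK^ng_{k-1}.$$
This function is supported in $I_i$. By Lemma 1,
$$\|u_\varepsilon\|\le C\|\varepsilon g_{k-1}\|+\frac{C\varepsilon}{1-q}=O(1).$$
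For $r\ne i$, the function $1_{I_r}L_\varepsilon u_\varepsilon$ is bounded in $BV$ and vanishes outside $T_\varepsilon H_\varepsilon$. By (1), it is negligible. Its integral is $\int_{H_{ir,\varepsilon}}u_\varepsilon$. Summing over the possible values $\tau_k=n+1$ gives
$$\varepsilon g_k=q\,1_{I_{r_k}}L_\varepsilon u_\varepsilon ,\tag{7}$$
so $\varepsilon g_k$ is negligible.

Since $u_\varepsilon=\varepsilon g_{k-1}+qKu_\varepsilon$, we have
$$(1-L_\varepsilon)u_\varepsilon=\varepsilon g_{k-1}-(1-q)Ku_\varepsilon-\sum_{r\ne i}1_{I_r}L_\varepsilon u_\varepsilon .\tag{8}$$
Every term on the right is negligible. By Lemma 2, any sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to\alpha_i\phi_i$ in $L^1$ and $\varepsilon^{-1}\int_{H_{ir,\varepsilon}}u_\varepsilon\to\alpha_i\beta_{ir}$. In particular, $\int Ku_\varepsilon\to\alpha_i$. Integrate (8) over $I$ and divide by $\varepsilon$. The left side vanishes, so
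$$\lim\int g_{k-1}=\alpha_i(s_k+\beta_i).$$
This determines $\alpha_i$ independently of the subsequence. By (7), $\int g_k\to\alpha_i\beta_{ir_k}$, which proves (6).

Now $\int g_\ell$ is the Laplace transform of the law of $(\varepsilon\tau_1,\dots,\varepsilon\tau_\ell)$ restricted to $E_\ell$. Its limit in (6) is the Laplace transform of the measure
$$\prod_{k=1}^\ell\beta_{r_{k-1}r_k}\,e^{-\beta_{r_{k-1}}y_k}\,dy_k ,$$
which is the corresponding law for the chain. By the continuity theorem for Laplace transforms, these sub-probability measures converge vaguely on $[0,\infty)^\ell$. The limit has a bounded density, so the mass of every bounded box converges. Uniformity over boxes in $[0,S]^\ell$ follows by approximating them from inside and outside by boxes from a fine finite grid. ∎
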